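# Three-point trace positivity from the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of the three-point trace positivity theorem of Vuong and Osaka, for every finite tracial von Neumann algebra and the full range of exponents. The same argument proves the Lin–van den Driessche conjecture. We test a positive block matrix on one explicit vector and apply the maximum principle to one scalar function. The only trace inequality used is Cauchy–Schwarz. A separate final section adapts the argument to von Neumann algebras without a trace.

## 1. The theorem, earlier proofs, and what is new

Let $\mathcal N$ be a von Neumann algebra with a faithful normal finite trace $\tau$. Write $|A|=(A^*A)^{1/2}$, and for $P,Q\in\mathcal N_+$ put
$$K_r(P,Q)=\tau\big((P^{1/2}QP^{1/2})^r\big).$$

**Theorem 1.**

**(a)** If $1/2\le r\le1$ and $P_1,P_2,P_3\in\mathcal N_+$, then $[K_r(P_i,P_j)]_{i,j=1}^3$ is positive semidefinite.

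**(b)** If $1\le p\le2$ and $H=[H_{ij}]\in M_3(\mathcal N)$ is positive, then $[\tau(|H_{ij}|^p)]_{i,j=1}^3$ is positive semidefinite.

Part (a) is the main theorem of Vuong and Osaka [1, Theorem 1.1], and part (b) is their Theorem 1.2. For matrices, (b) was conjectured by Lin and van den Driessche [3]; blocks of unequal sizes are covered by padding with zeros. The matrix case $p=1$ is due to Drury [4], with a short proof by Li and Zhang [5]. The case $p=2$ is due to Marcus and Watkins [6].

I know of two proofs for the full range, both from October 2026.

* **Vuong and Osaka [1]** use operator convexity and the Hansen–Pedersen Jensen inequality to prove an Ando-type joint convexity theorem. A variational formula turns this into tracial Carlen–Lieb convexity, which gives a transported Minkowski inequality. Two applications of that inequality, together with the noncommutative Hölder inequality, give (a). A further factorization argument gives (b).

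* **Sra [2]** independently proved the matrix case. He obtains a partition inequality from the complex interpolation theory of the spaces $\ell_p(S_p)$. He then maximizes a weighted sum of kernels over a compact set, proves that the maximizer is invertible, and computes its Lagrange equation. The partition inequality, applied twice at the maximizer, leads to a triangle inequality for angles. A determinant criterion finishes the proof.

**What is new.** The contribution is the proof in Section 2, which gives (a) and (b) together in full generality. It uses no operator convexity or monotonicity, no noncommutative Hölder inequality, no interpolation spaces, and no extremal problem. It also needs no intermediate Minkowski or partition inequality.

Instead, we write the quadratic form as $a-b$, where $a$ collects the positive terms and $b$ the negative ones. We exhibit an entire function that is at least $b$ at one point of a strip, while its modulus is at most $a$ on one edge and at most $(a+b)/2$ on the other. This forces $b\le a$.

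Section 4 extends (a) to arbitrary von Neumann algebras, an extension raised but not pursued in [1, §7.4].

**Borrowed ideas.** The reduction to one sign pattern is as in [1]. Making two off-diagonal blocks positive is a familiar device at $p=1$; compare [5]. The sum $T_1+T_2$ below occurs in both [1] and [2], and Sra uses factors of the form $T^{-z}T_j^z$ on the same strip. Complexifying the exponent in a polar decomposition is Thorin's device. The use of the maximum principle for trace inequalities is classical; see Lieb [7].

## 2. Proof of Theorem 1

We use two elementary facts. The first is Cauchy–Schwarz in the form
$$|\tau(AB)|\le\tfrac12\tau(AA^*)+\tfrac12\tau(B^*B), \tag{1}$$
obtained by expanding $\tau\big((A-\lambda B^*)(A-\lambda B^*)^*\big)\ge0$ for $|\lambda|=1$. Taking $A=VR^{1/2}$ and $B=R^{1/2}$ gives
$$|\tau(VR)|\le\tau(R)\qquad(V\text{ unitary},\ R\ge0). \tag{2}$$

The second is the maximum principle for a strip. If a scalar function $f$ is bounded and continuous on a closed vertical strip and holomorphic inside, then $|f|$ is bounded by its supremum on the two edges. (Apply the usual maximum principle to $e^{\varepsilon z^2}f(z)$ on tall rectangles and let $\varepsilon\downarrow0$.)

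### Step 1. Normalization

It suffices to prove (b) when all entries $H_{ij}$ are invertible, because $A\mapsto\tau(|A|^p)$ is norm continuous. Indeed, (a) follows by taking $p=2r$ and $H_{ij}=(P_i+\varepsilon)^{1/2}(P_j+\varepsilon)^{1/2}$, and letting $\varepsilon\downarrow0$. For the general case of (b), replace $H$ by $H+\varepsilon$ and make its off-diagonal entries invertible by a small self-adjoint perturbation. This is possible because every $A$ in a finite von Neumann algebra equals $U|A|$ with $U$ unitary, and so is the limit of the invertible elements $U(|A|+\delta)$.

Put $k_{ij}=\tau(|H_{ij}|^p)\ge0$. Polar decomposition shows that $k_{ij}=k_{ji}$. We must prove that $\sum x_ix_jk_{ij}\ge0$ for $x\in\mathbb R^3$, and by continuity we may assume that no $x_i$ is zero. Replacing $H_{ij}$ by $|x_ix_j|^{1/p}H_{ij}$ reduces this to $x_i=\pm1$. Equal signs are trivial, so by symmetry we may take
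$$x=(1,1,-1).$$

For $j=1,2$, write $H_{j3}=W_j|H_{j3}|$ with $W_j$ unitary. Replace $H$ by $D^*HD$, where $D=\operatorname{diag}(W_1,W_2,1)$. This changes no $k_{ij}$ and makes $H_{j3}=H_{3j}$ positive. Define the positive invertible elements
$$T_1=H_{13}^{\,p},\qquad T_2=H_{23}^{\,p},\qquad T_3=T_1+T_2.$$
Let $J=\{1,2\}^2\cup\{(3,3)\}$ be the set of pairs with $x_ix_j=1$, and put
$$a=\sum_{(i,j)\in J}k_{ij},\qquad b=2k_{13}+2k_{23}=2\tau(T_3).$$
We have to show that $b\le a$.

### Step 2. One function and one test vector

Write $H_{ij}=U_{ij}|H_{ij}|$ with $U_{ij}$ unitary, and define
$$G_{ij}(z)=T_j^{\,z}\,T_3^{-z}\,T_i^{\,z},\qquad
f(z)=\sum_{(i,j)\in J}\tau\Big(G_{ij}(z)\,U_{ij}|H_{ij}|^{p(1-z)}\Big).$$
All powers are powers of positive invertible elements. Hence $f$ is entire and is bounded on the strip $0\le\operatorname{Re}z\le\frac12$. Since $1\le p\le2$, this strip contains the point
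$$\theta=1-1/p.$$

Test $H\ge0$ on the column with entries $v_i=x_iT_i^{\theta}T_3^{-\theta/2}$:
$$0\le\sum_{i,j}\tau(v_i^*H_{ij}v_j)=\sum_{i,j}x_ix_j\,\tau\big(G_{ij}(\theta)H_{ij}\big).$$
The terms indexed by $J$ sum to $f(\theta)$, because $p(1-\theta)=1$. For $j=1,2$ we have $G_{j3}(\theta)=G_{3j}(\theta)=T_j^\theta$ and $H_{j3}=H_{3j}=T_j^{1-\theta}$. So the other four terms sum to $-2\tau(T_1)-2\tau(T_2)=-b$. Therefore
$$b\le f(\theta). \tag{3}$$

### Step 3. The two edges

Let $\operatorname{Re}z=0$. Then $G_{ij}(z)U_{ij}|H_{ij}|^{-pz}$ is unitary, so (2) with $R=|H_{ij}|^p$ gives
$$|f(z)|\le a.$$

Let $\operatorname{Re}z=\frac12$, so that $z+\bar z=1$. Then $G_{33}(z)G_{33}(z)^*=T_3$, and for $j=1,2$,
$$\sum_{i=1}^2G_{ij}(z)G_{ij}(z)^*
=T_j^{\,z}\,T_3^{-z}\,(T_1+T_2)\,T_3^{-\bar z}\,T_j^{\,\bar z}=T_j.$$
Thus $\sum_{J}\tau\big(G_{ij}(z)G_{ij}(z)^*\big)=2\tau(T_3)=b$. Apply (1) to each term of $f$, with $A=G_{ij}(z)$ and $B=U_{ij}|H_{ij}|^{p(1-z)}$. Since $B^*B=|H_{ij}|^p$, we get
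$$|f(z)|\le\frac{a+b}2.$$

By (3) and the maximum principle,
$$b\le\max\Big\{a,\ \frac{a+b}2\Big\}.$$
In either case $b\le a$. This proves Theorem 1. $\qquad\blacksquare$

**Remarks.**

1. The proof of (a) uses polar decompositions only of invertible elements, and it never uses normality or faithfulness. It therefore applies unchanged to any unital $C^*$-algebra with a tracial positive functional.

2. For $n$ blocks and $x=(1,\dots,1,-1)$, the same proof works with $T_n=T_1+\dots+T_{n-1}$. Order three matters only because every mixed sign pattern then has this form, up to order and overall sign. Part (a) fails for four points when $1/2\le r<1$ [1, Remark 2.4].

## 3. The triangle inequality

For completeness, we deduce the metric application of Theorem 1, shortening the approximation argument of [1]. Let $\mathcal M$ have a faithful normal semifinite trace $\tau$. For $A,B\in L^1(\mathcal M,\tau)_+$, put
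$$Q_t(A,B)=\|B^{t/4}A^{t/4}\|_{2/t}^{2/t},\qquad
d_t(A,B)^2=\frac{\tau(A)+\tau(B)}2-Q_t(A,B).$$

**Corollary 2** ([1]; for matrices also [2]). For $1\le t\le2$, $d_t$ satisfies the triangle inequality on $L^1(\mathcal M,\tau)_+$.

*Proof.* Given $A_1,A_2,A_3$, put $e_{i,n}=1_{[1/n,n]}(A_i)$ and $A_{i,n}=A_ie_{i,n}$. Since $\tau(e_{i,n})\le n\tau(A_i)$, the projection $e_n=e_{1,n}\vee e_{2,n}\vee e_{3,n}$ has finite trace. Theorem 1(a) in $e_n\mathcal Me_n$, with $r=1/t$ and $P_i=A_{i,n}^{t/2}$, gives $[Q_t(A_{i,n},A_{j,n})]\ge0$.

Moreover,
$$\|A_i^{t/4}-A_{i,n}^{t/4}\|_{4/t}^{4/t}=\tau(A_i-A_{i,n})\longrightarrow0.$$
Hölder's inequality $\|XY\|_{2/t}\le\|X\|_{4/t}\|Y\|_{4/t}$ [8, Theorem 4.2] lets us pass to the limit. So $[Q_t(A_i,A_j)]$ is the Gram matrix of three vectors $\xi_i\in\mathbb R^3$. Since $Q_t(A_i,A_i)=\tau(A_i)$, we have $\sqrt2\,d_t(A_i,A_j)=\|\xi_i-\xi_j\|$. $\qquad\blacksquare$

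The other assertions of [1, Theorem 1.3] concern separation, topology, completeness, and counterexamples outside $1\le t\le2$. They rest on separate arguments and are not reproved here.

## 4. Supplement: algebras without a trace

Nothing above depends on this section. Let $\mathcal M$ be any von Neumann algebra. Let $L^q$ denote its Haagerup spaces and $\operatorname{tr}$ the canonical positive functional on $L^1\cong\mathcal M_*$.

We use polar decomposition, Hölder's inequality and cyclicity of $\operatorname{tr}$ in these spaces [9, Chapter II]. We also use two standard facts about $h,k\in L^1_+$.

* **(F1)** The map $z\mapsto h^zk^{1-z}$ is holomorphic from $0<\operatorname{Re}z<1$ into $L^1$, and $\|h^zk^{1-z}\|_1\le(\operatorname{tr}h)^{\operatorname{Re}z}(\operatorname{tr}k)^{1-\operatorname{Re}z}$ [9, Chapter II].

* **(F2)** If $h\le k$, there is a $\sigma$-weakly continuous map $c$ from $0<\operatorname{Re}z\le\frac12$ into the unit ball of $\mathcal M$, holomorphic in the interior, such that $c(z)k^z=h^z$. This is the analytic continuation of the Connes cocycle [10, Appendix A].

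**Theorem 3.** If $1\le p\le2$ and $X_1,X_2,X_3\in L^{2p}$, then $[\,\|X_i^*X_j\|_p^p\,]_{i,j=1}^3$ is positive semidefinite.

*Proof.* Put $H_{ij}=X_i^*X_j$ and $k_{ij}=\|H_{ij}\|_p^p$. By scaling, it again suffices to treat $x=(1,1,-1)$. Define $J$, $a$ and $b=2k_{13}+2k_{23}$ as before.

For $j=1,2$, replace $X_j$ by $X_jW_j$, where $W_j$ is the partial isometry in the polar decomposition of $H_{j3}$. This makes $H_{j3}$ positive, preserves $b$, and does not increase $a$. Define $T_1,T_2,T_3\in L^1_+$ as in Step 1.

If $p=1$, expanding $\|X_1+X_2-X_3\|_2^2\ge0$ gives $b\le\sum_J\operatorname{tr}H_{ij}\le a$. So assume $p>1$, and let $\theta=1-1/p>0$.

For $j=1,2$, (F2) provides $c_j$ with $c_j(z)T_3^z=T_j^z$. Put $c_3=1$. Write $H_{ij}=R_{ij}^{1/p}U_{ij}$, where $R_{ij}=|H_{ij}^*|^p$ and $U_{ij}$ is the polar partial isometry. Define
$$G_{ij}(z)=c_j(z)T_i^z,\qquad
f(z)=\sum_{(i,j)\in J}\operatorname{tr}\big(G_{ij}(z)R_{ij}^{1-z}U_{ij}\big).$$
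By (F1) and (F2), $f$ is bounded and continuous on $0<\operatorname{Re}z\le\frac12$ and holomorphic inside. Since $c_j(\theta)T_3^\theta c_i(\theta)^*=G_{ij}(\theta)$, the expansion in Step 2 becomes
$$0\le\Big\|\sum_i x_iX_i\,c_i(\theta)\,T_3^{\theta/2}\Big\|_2^2
=\sum_{i,j}x_ix_j\operatorname{tr}\big(G_{ij}(\theta)H_{ij}\big)=f(\theta)-b.$$

On $\operatorname{Re}z=\frac12$ we have $G_{33}G_{33}^*=T_3$ and $\sum_{i=1}^2G_{ij}G_{ij}^*=c_jT_3c_j^*=T_j$ for $j=1,2$. The proof of (1) applies to $A=G_{ij}(z)$ and $B=R_{ij}^{1-z}U_{ij}$, because $AA^*$, $AB$ and $B^*B$ all lie in $L^1$. Hence $|f(z)|\le(a+b)/2$ on this line.

On $\operatorname{Re}z=\delta$, where $0<\delta<\theta$, (F1) gives
$$|f(z)|\le a_\delta:=\sum_{(i,j)\in J}(\operatorname{tr}T_i)^\delta k_{ij}^{1-\delta}.$$
The maximum principle yields $b\le\max\{a_\delta,(a+b)/2\}$. Since $\limsup_{\delta\downarrow0}a_\delta\le a$, we conclude that $b\le a$. $\qquad\blacksquare$

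Take $p=2/t$ and $X_i=h_i^{t/4}$ with $h_i\in L^1_+$. The Gram argument of Corollary 2 then shows that, for $1\le t\le2$, the function $d_t$ (defined with $\operatorname{tr}$ in place of $\tau$) satisfies the triangle inequality on the normal positive functionals of every von Neumann algebra.
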